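\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rot}{rot}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\tab}{\mathsf{T}}
\newcommand{\vac}{\mathsf{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title[Promotion and growth diagrams via raising operators]{Promotion and growth diagrams\\ via raising operators}
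\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pappe, Pfannerer, Schilling and Simone assigned a chord diagram to every $r$-fan of Dyck paths and every vacillating tableau of weight zero, once through promotion matrices and once through Fomin growth diagrams. They proved that the two constructions agree, which yields an injection turning promotion into rotation. We give a short direct proof. The filling of a growth diagram makes sense for all elements of a tensor power of the spin crystal, and a computation in two rows shows that raising operators do not change it. The theorem follows because promotion is computed by raising operators. The argument applies equally to oscillating tableaux, so the rotation theorem of Pfannerer, Rubey and Westbury is reproved rather than used.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Rumer, Teller and Weyl~\cite{RTW}, invariant tensors have been described by diagrams drawn in a disk. They are also counted by the highest weight elements of weight zero in a tensor power of a crystal. These elements carry a promotion operator, which is defined by the commutor of Henriques and Kamnitzer~\cite{HK} and models the cyclic shift of the tensor factors~\cite{FK,Westbury}. One would therefore like to encode them by diagrams on which promotion acts by rotation.

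Petersen, Pylyavskyy and Rhoades~\cite{PPR} showed that webs provide such an encoding for $\mathrm{SL}(2)$ and $\mathrm{SL}(3)$. For the vector representation of type $C_r$, Pfannerer, Rubey and Westbury~\cite{PRW} showed that Sundaram's map~\cite{Sundaram} from oscillating tableaux to perfect matchings has the desired property. They deduced this from a theorem on alternating tableaux for the general linear group. Pappe, Pfannerer, Schilling and Simone~\cite{PPSS} then treated the spin and vector representations of type $B_r$, that is, $r$-fans of Dyck paths and vacillating tableaux. Their main result~\cite[Theorems 4.5 and 4.11]{PPSS} states that
\begin{equation}\label{eq.main}
	\G_F=\M_F \qquad\text{and}\qquad \G_V=\M_{V\to O}=\M_{V\to F},
\end{equation}
where the maps $\G$ are fillings of growth diagrams and the maps $\M$ are fillings of promotion matrices. Their proof passes to type $C_r$ by virtual crystals, tracks both fillings through a blow up, and then appeals to~\cite{PRW}. The recent treatment of $2$-fans by Hopkins, Kim and Pfannerer~\cite{HKP} also relies on~\cite{PRW}.

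\smallskip

In this paper, we prove~\eqref{eq.main} for all ranks and lengths directly from the local rules, along with the identity $\G_O=\M_O$ for oscillating tableaux. For fans and oscillating tableaux there are three steps:
\begin{enumerate}
\item Define the filling $\G(w)$ of an arbitrary word $w$, highest weight or not, by writing the growth rule in terms of steps (Section~\ref{sec.burge}).
\item Show that raising operators preserve $\G(w)$ (Proposition~\ref{prop.invariance}).
\item Observe that promotion deletes the first letter, applies raising operators, and appends a letter (Lemma~\ref{lem.raising}).
\end{enumerate}
Thus promotion shifts every chord that avoids the first vertex. The other chords are forced, since all vertices have the same degree. The result for vacillating tableaux follows by grouping letters in pairs.

We use no virtual crystals, no insertion algorithms, no form of Greene's theorem, and no result of~\cite{PRW} or~\cite{PPSS}. The one theorem we quote is Lenart's~\cite{Lenart}. It serves only to translate the commutor into the local rule by which the maps $\M$ are defined.

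\smallskip

Several ingredients have precedents. The description of promotion in step (3) is that of Fontaine and Kamnitzer~\cite{FK}; see also van Leeuwen~\cite{vL98}. The compatibility of correspondences of RSK type with type $A$ crystal operators is a familiar principle~\cite{DK,vL06,IMS}. Lemma~\ref{lem.commute} is a one-cell instance of it, and the rule in that lemma is close to the Nakayashiki--Yamada rule for the combinatorial $R$-matrix~\cite{NY}. Growth rules on edges appear in work of Viennot~\cite{Viennot}. In type $A$, Akhmejanov~\cite{Akh} related the local rule for promotion to Fomin's rules by means of Greene's theorem. Our contribution is the invariance of the filling under all raising operators of types $B_r$ and $C_r$, and its use as a proof of~\eqref{eq.main}.

\smallskip

Section~\ref{sec.crystal} introduces the tableaux and their promotion. Section~\ref{sec.chord} defines the maps to chord diagrams. The main results are stated and proved in Section~\ref{sec.main}.

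\section{Crystals and promotion}
\label{sec.crystal}

\subsection{Words and raising operators}

Fix $r\geqslant 1$. Let $\e_1,\dots,\e_r$ be the unit vectors of $\Z^r$ and let $\one$ be their sum. For $x,y\in\Z^r$, write $|x|=x_1+\dots+x_r$ and let $x\cap y$ be the entrywise minimum. We call the coordinates of a vector its \emph{rows}. Put
\[
	h_a(x)=x_a-x_{a+1}\quad(1\leqslant a<r),\qquad h_r(x)=x_r.
\]
For $a<r$ let $s_a$ exchange rows $a$ and $a+1$, and let $s_r$ negate row $r$. Then $s_a$ fixes $x$ exactly when $h_a(x)=0$. A vector is \emph{dominant} if $h_a(x)\geqslant0$ for all $a$, that is, if it is a partition with at most $r$ parts. Sorting the absolute values of the entries of $x$ gives a dominant vector $\dom(x)$. It is reached from $x$ in finitely many moves by applying some $s_a$ with $h_a(x)<0$ for as long as possible, since each such move increases $\sum_k(r+1-k)x_k$.

We treat two cases $X\in\{O,F\}$ simultaneously. The set $\Omega$ of \emph{letters} and its unique dominant element $\omega$ are
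\[
	\Omega=\{\pm\e_1,\dots,\pm\e_r\},\ \ \omega=\e_1\quad(X=O),
	\qquad
	\Omega=\{\pm1\}^r,\ \ \omega=\one\quad(X=F).
\]
The letters are the weights of the vector crystal of type $C_r$ and the doubled weights of the spin crystal of type $B_r$, respectively. Both crystals are minuscule:
\begin{equation}\label{eq.minuscule}
	h_a(\Omega)\subseteq\{-\epsilon_a,0,\epsilon_a\},\qquad\text{where }
	\epsilon_a=\begin{cases}2&\text{if $X=F$ and $a<r$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Every letter is a difference $v=v^+-v^-$ of two vectors in $\{0,1\}^r$ with disjoint supports, and $|v^+|+|v^-|=|\omega|$.

\begin{definition}\label{def.e}
Let $w=(w_1,\dots,w_n)$ be a word in $\Omega$ with partial sums $\xi^0=0,\xi^1,\dots,\xi^n$. Suppose that the minimum of $h_a(\xi^t)$ is first attained at $t=j\geqslant1$. The \emph{raising operator} $e_a$ replaces $w_j$ by $s_aw_j$. If the minimum is attained at $t=0$, then $e_aw$ is undefined.
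\end{definition}

This is the usual crystal operator on $w_n\otimes\dots\otimes w_1$, in the language of paths~\cite{Littelmann}. Nothing beyond its definition will be needed.

\subsection{Highest weight elements of weight zero}

\begin{definition}
An \emph{$X$-tableau} of length $n$ is a sequence $\tab=(0=\mu^0,\mu^1,\dots,\mu^n=0)$ of dominant vectors whose differences $w_j=\mu^j-\mu^{j-1}$ are letters. We call $(w_1,\dots,w_n)$ the \emph{word} of $\tab$.
\end{definition}

The $O$-tableaux are the $r$-symplectic oscillating tableaux of weight zero, and the $F$-tableaux are the $r$-fans of Dyck paths. We assume $n\geqslant2$ throughout, as there are no tableaux of length one. Note that $\mu^1=\mu^{n-1}=\omega$.

\begin{definition}\label{def.vac}
A \emph{vacillating tableau} (always of weight zero) is a sequence $\vac=(0=\lambda^0,\dots,\lambda^n=0)$ of dominant vectors in which each difference $\lambda^i-\lambda^{i-1}$ is $\pm\e_a$ for some $a$, or is $0$. The latter is allowed only if $\lambda^i_r>0$, and we then set $a=r$. To the $i$-th difference we attach the pair
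\[
	(p,q)=(\e_a,\e_a),\quad(-\e_a,-\e_a)\quad\text{or}\quad(-\e_r,\e_r),
\]
according as it equals $\e_a$, $-\e_a$ or $0$, and the vector $z=\one-\e_a$. Concatenating the pairs $(p,q)$ gives the word of an oscillating tableau $\iota_O(\vac)$ of length $2n$. Concatenating the pairs $(p+z,q-z)$ gives the word of an $r$-fan $\iota_F(\vac)$ of length $2n$.
\end{definition}

These are the maps $\iota_{V\to O}$ and $\iota_{V\to F}$ of~\cite{PPSS}. The second one comes from the embedding of the vector crystal of type $B_r$ in the tensor square of the spin crystal.

\subsection{Promotion via the local rule}
\label{sec.promotion}

Promotion is the commutor that moves the first tensor factor past all the others. Lenart~\cite[Theorem 4.4]{Lenart} computes the commutor of two crystals that are embedded in tensor products of $k$ and $\ell$ minuscule crystals as follows. Write the partial sums of a highest weight element up the left border and along the top border of a grid with $k$ rows and $\ell$ columns. Complete each cell
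\[
	\begin{matrix}\lambda&\nu\\ \kappa&\mu\end{matrix}
	\qquad\text{by the rule}\qquad \mu=\dom(\kappa+\nu-\lambda).
\]
The image is then read along the bottom border and up the right border. For $k=1$ this is the following recursion.

\begin{definition}\label{def.pr}
Let $\tab$ be an $X$-tableau with word $(w_1,\dots,w_n)$. Its \emph{promotion} is $\pr(\tab)=(\kappa^1,\dots,\kappa^n,0)$, where
\[
	\kappa^1=0,\qquad \kappa^j=\dom(\kappa^{j-1}+w_j)\quad(2\leqslant j\leqslant n).
\]
Let $\phi_j(\tab)$ be the number of negative entries of $\kappa^{j-1}+w_j$.
\end{definition}

For a vacillating tableau one applies the grid with $k=2$ to $\iota_F(\vac)$. The second and the penultimate entry of every $X$-tableau equal $\omega$. Hence the two rows of such a grid are two consecutive instances of Definition~\ref{def.pr}, with the first cell of the upper row and the last cell of the lower row left out. Promotion of vacillating tableaux is therefore given by
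\begin{equation}\label{eq.prvac}
	\iota_F(\pr(\vac))=\pr^2(\iota_F(\vac)).
\end{equation}

\section{Chord diagrams}
\label{sec.chord}

A \emph{chord diagram} is a multigraph on $n$ points placed around a circle. We identify it with its symmetric adjacency matrix and read indices modulo $n$. \emph{Rotation} is given by $(\rot A)_{i,j}=A_{i+1,j+1}$.

\subsection{Promotion matrices}

The filling rule of~\cite{PPSS} assigns to each cell of the grid the number of negative entries of $\kappa+\nu-\lambda$. Stacking $n$ promotions and wrapping them into a square gives the following matrix.

\begin{definition}
For an $X$-tableau $\tab$ of length $n$, let $\M_X(\tab)$ be the $n\times n$ matrix with zero diagonal and
\[
	\M_X(\tab)_{i,\,i+j-1}=\phi_j(\pr^{i-1}(\tab))\qquad(1\leqslant i\leqslant n,\ 2\leqslant j\leqslant n).
\]
\end{definition}

For a vacillating tableau, one stacks $n$ grids with two rows, starting from $\iota_X(\vac)$, and adds up the fillings in $2\times2$ blocks. The cells left out of these grids lie in the diagonal blocks, which do not contribute (compare~\cite[Lemma 4.13]{PPSS}).

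\begin{definition}
For a $2n\times2n$ matrix $A$, let $\bs(A)$ be the $n\times n$ matrix with zero diagonal whose entry $(i,j)$, for $i\neq j$, is the sum of the entries of $A$ in rows $2i-1,2i$ and columns $2j-1,2j$. Set $\M_{V\to X}(\vac)=\bs(\M_X(\iota_X(\vac)))$.
\end{definition}

\subsection{Growth diagrams: the Burge rule}
\label{sec.burge}

We use the growth diagrams of~\cite{Fomin,Roby,Krattenthaler}, but record the differences along the edges in place of the partitions at the corners. A \emph{walk} in $\Z^r$ is a sequence of \emph{up steps} $+u$ and \emph{down steps} $-d$ with $u,d\in\{0,1\}^r$, starting at the origin. A step may be zero, and it is still designated as up or down.

\begin{definition}\label{def.flip}
A \emph{flip} replaces two consecutive steps $+u,-d$ of a walk by $-d',+u'$. Start with the \emph{carry} $c=0$ and process the rows $k=r,r-1,\dots,1$ in this order:
\begin{itemize}
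\item if $(u_k,d_k)=(1,1)$, set $(u'_k,d'_k)=(0,0)$ and increase $c$ by one;
\item if $(u_k,d_k)=(0,0)$ and $c>0$, set $(u'_k,d'_k)=(1,1)$ and decrease $c$ by one;
\item otherwise set $(u'_k,d'_k)=(u_k,d_k)$ and keep $c$.
\end{itemize}
The final value $m$ of the carry is the \emph{entry} of the flip.
\end{definition}

Since $u'-d'=u-d$, a flip moves only one point of the walk. It changes a portion $\alpha,\beta,\delta$ into $\alpha,\gamma,\delta$, where
\[
	\beta=\alpha+u=\delta+d,\qquad \gamma=\alpha-d'=\delta-u'.
\]
Thus $\gamma_k=\min(\alpha_k,\delta_k)$, except that one is subtracted when $\alpha_k=\beta_k=\delta_k$ and the carry is positive. On partitions this is the backward Burge rule of~\cite[Section 4.4]{Krattenthaler} and~\cite[Section 3.3]{PPSS}. For $|u|,|d|\leqslant1$ it is Fomin's backward rule. The definition makes sense whether or not the points are dominant.

When two rows $a$, $a+1$ are under discussion, we display only those rows, so that $u=01$ means $u_a=0$ and $u_{a+1}=1$. For any incoming carry, these rows transform as
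\begin{equation}\label{eq.tworows}
	(01,01)\mapsto(10,10),\qquad (10,01)\mapsto(10,01),\qquad (01,10)\mapsto(01,10),
\end{equation}
written in the form $(u,d)\mapsto(u',d')$. In all three cases the outgoing carry equals the incoming one.

\begin{lemma}\label{lem.flip}
A flip has the following properties.
\begin{enumerate}
\item $|u'|=|u|-m$ and $|d'|=|d|-m$.
\item The triple $(u',d',m)$ determines $(u,d)$.
\item For $a<r$, the minimum of $h_a$ on $\{\alpha,\beta,\delta\}$ equals its minimum on $\{\alpha,\gamma,\delta\}$.
\item If $\alpha,\beta,\delta$ are dominant, then so is $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operation on a single row preserves $u_k+c$ and $d_k+c$, and it permutes the triples $(u_k,d_k,c)\in\{0,1\}^2\times\Z_{\geqslant0}$. This gives (1) and (2).

The value $h_a(\beta)$ is smaller than both $h_a(\alpha)$ and $h_a(\delta)$ exactly when $(u,d)=(01,01)$. The same holds for $h_a(\gamma)$ exactly when $(u',d')=(10,10)$. These two conditions are equivalent, by~\eqref{eq.tworows} and the invertibility of the row operations. When they hold, $h_a(\beta)=h_a(\gamma)=h_a(\alpha)-1$. This proves (3). Part (4) follows from (3) and $\gamma_r=\min(\alpha_r,\delta_r)$.
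\end{proof}

\begin{construction}\label{con.G}
The \emph{walk of a word} $w=(w_1,\dots,w_n)$ has the steps
\[
	-w_1^-,\ +w_1^+,\ -w_2^-,\ +w_2^+,\ \dots,\ -w_n^-,\ +w_n^+.
\]
Apply flips until all down steps precede all up steps. For each $i<j$, the $i$-th up step crosses the $j$-th down step in exactly one flip, which we call flip $(i,j)$. Let $\G(w)$ be the symmetric matrix with zero diagonal that has the entry of this flip in position $(i,j)$. If $w$ is the word of an $X$-tableau $\tab$, we write $\G_X(\tab)=\G(w)$.
\end{construction}

Flip $(i,j)$ receives its up step from flip $(i,j-1)$ and its down step from flip $(i+1,j)$, or both directly from $w$ if $j=i+1$. So the order of the flips is immaterial, and $\G(w)_{i,j}$ depends only on $w_i,\dots,w_j$.

The walk of a tableau visits $\mu^0,\mu^0\cap\mu^1,\mu^1,\dots,\mu^n$. These are the labels on the staircase boundary of the triangular growth diagram in~\cite{PPSS}, and the flips are the cells of that diagram. Hence $\G_O$ and $\G_F$ are the maps defined there.

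\begin{lemma}\label{lem.degree}
The map $\G_X$ is injective. If $\tab$ has word $w$, then
\[
	|w_j^-|=\sum_{i<j}\G_X(\tab)_{i,j}\qquad\text{and}\qquad |w_j^+|=\sum_{i>j}\G_X(\tab)_{i,j}.
\]
In particular, every row and column of $\G_X(\tab)$ has sum $|\omega|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.flip}(4), all points stay dominant during Construction~\ref{con.G}. The final walk descends from $0$ and then ascends to $0$, so all its steps are zero. The two formulas now follow from Lemma~\ref{lem.flip}(1). By Lemma~\ref{lem.flip}(2), we recover $w$ by undoing the flips, starting from the zero walk.
\end{proof}

\begin{example}\label{ex.fan}
Let $\tab$ be the $2$-fan $(00,11,20,11,20,11,00)$. The entries of $\G_F(\tab)$ above the diagonal are $1$ in positions $12$, $14$, $23$, $36$, $45$, $56$ and $0$ elsewhere. For instance, flip $(3,4)$ is $(01,01)\mapsto(10,10)$ and has entry $0$. We have $\pr(\tab)=(00,11,20,31,22,11,00)$. The nonzero values of $\phi_j(\tab)$ are $\phi_2=\phi_4=1$, which matches the first row of $\G_F(\tab)$.
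\end{example}

\subsection{Growth diagrams: the RSK rule}

Now allow steps with $u,d\in\Z_{\geqslant0}^r$. Put $c_k=\min(u_k,d_k)$ and $c_{r+1}=0$. The \emph{RSK flip} replaces $+u,-d$ by $-d',+u'$ and has entry $m$, where
\begin{equation}\label{eq.rsk}
	u'_k=u_k-c_k+c_{k+1},\qquad d'_k=d_k-c_k+c_{k+1},\qquad m=c_1.
\end{equation}
On partitions this is the backward RSK rule of~\cite[Section 4.1]{Krattenthaler} and~\cite[Section 3.4]{PPSS}. It can be undone, because $c_1=m$ and $c_{k+1}=\min(u'_k,d'_k)$.

\begin{construction}\label{con.GV}
Given a vacillating tableau $\vac$, form the walk that has the two steps $-(p^-+q^-),\ +(p^++q^+)$ for each pair $(p,q)$ of Definition~\ref{def.vac}. Define $\G_V(\vac)$ from this walk as in Construction~\ref{con.G}, using RSK flips.
\end{construction}

This walk goes from $2\lambda^{i-1}$ to $2\lambda^i$ through $2(\lambda^{i-1}\cap\lambda^i)$, or through $2\lambda^i-\e_r$ if $\lambda^{i-1}=\lambda^i$. These are the boundary labels used for $\G_V$ in~\cite{PPSS}.

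\section{Main results}
\label{sec.main}

\subsection{Results for $r$-fans of Dyck paths and oscillating tableaux}

\begin{theorem}\label{thm.fan}
Let $X\in\{O,F\}$. Every $X$-tableau $\tab$ satisfies
\[
	\G_X(\tab)=\M_X(\tab)\qquad\text{and}\qquad \G_X(\pr(\tab))=\rot\G_X(\tab).
\]
\end{theorem}

Together with Lemma~\ref{lem.degree}, this gives:

\begin{corollary}
The maps $\M_O$ and $\M_F$ are injections into the set of chord diagrams, and they intertwine promotion and rotation.
\end{corollary}

The proof begins with a statement about a single flip. For $a<r$, define an operator $E_a$ on walks in analogy with Definition~\ref{def.e}. Select the step that ends at the first point where $h_a$ is minimal, and exchange rows $a$ and $a+1$ of that step. If this point is the starting point, then $E_a$ is undefined.

\begin{lemma}\label{lem.commute}
Let a flip with entry $m$ take the walk $\pi$ to $\pi'$. If $E_a\pi$ is defined, then so is $E_a\pi'$, and the flip in the same position takes $E_a\pi$ to $E_a\pi'$ with entry $m$.
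\end{lemma}

\begin{proof}
By Lemma~\ref{lem.flip}(3), either $E_a$ selects the same step outside the flip in both walks, or it selects one of the two flipped steps in both walks. In the first situation there is nothing to prove, since a flip depends only on $u$ and $d$. In the second, $h_a$ drops below $h_a(\alpha)$ during the two steps. This leaves three cases.

\smallskip\noindent
\textbf{Case I:} $h_a(\delta)=h_a(\alpha)$. The flip is $(01,01)\mapsto(10,10)$. In both walks $E_a$ selects the first of the two steps, so it acts on $u$ and on $d'$. The result is $(10,01)\mapsto(10,01)$, which by~\eqref{eq.tworows} is a flip with the same outgoing carry.

\smallskip\noindent
\textbf{Case II:} $h_a(\delta)=h_a(\alpha)-2$. The flip is $(01,10)\mapsto(01,10)$. In both walks $E_a$ selects the second of the two steps, so it acts on $d$ and on $u'$. The result is $(01,01)\mapsto(10,10)$, and~\eqref{eq.tworows} applies again.

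\smallskip\noindent
\textbf{Case III:} $h_a(\delta)=h_a(\alpha)-1$. In each walk, the selected step lowers $h_a$ and the other step has equal entries in rows $a$ and $a+1$. Hence $E_a$ has the effect of exchanging these rows in all of $u,d,u',d'$. Since $h_a(u-d)$ is odd, one of the two rows has $u_k\neq d_k$. The flip copies such a row and leaves the carry alone, so the order of the two rows does not matter.
\end{proof}

\begin{proposition}\label{prop.invariance}
If $e_aw$ is defined, then $\G(e_aw)=\G(w)$.
\end{proposition}

\begin{proof}
Let $e_a$ act on $w_j$, and write $h=h_a-h_a(\xi^{j-1})$. By~\eqref{eq.minuscule},
\begin{equation}\label{eq.heights}
	h(\xi^t)\geqslant0\ \text{ for }t<j,\qquad h(\xi^j)=-\epsilon_a,\qquad h(\xi^t)\geqslant-\epsilon_a\ \text{ for }t>j.
\end{equation}

Suppose that $a<r$. The remaining points of the walk of $w$ are the $\xi^{t-1}\cap\xi^t$, and $h(x\cap y)\geqslant\min(h(x),h(y))$. So $h\geqslant0$ on the walk up to $\xi^{j-1}$, and $h\geqslant-\epsilon_a$ everywhere. If $X=O$, then $E_a$ acts on the one nonzero step of $w_j$. If $X=F$, then $h$ takes the values $0,-1,-2$ along the two steps of $w_j$. In this case $E_a$ acts on the up step and makes all later values nonnegative, so a second application of $E_a$ acts on the down step. In both cases $E_a^{\epsilon_a}$ takes the walk of $w$ to the walk of $e_aw$. Applying Lemma~\ref{lem.commute} to the flips in turn shows that all entries are preserved.

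Suppose that $a=r$. Record row $r$ of the word as a string of brackets, with ``('' for $+1$ and ``)'' for $-1$. Row $r$ is always processed with carry $0$. There a flip does nothing except to cancel a ``('' against a ``)'' when the two meet. Hence flip $(i,i')$ sends a carry out of row $r$ exactly when positions $i$ and $i'$ hold a matched pair of brackets. Row $r$ affects $\G(w)$ only through these carries. By~\eqref{eq.heights}, every ``('' before position $j$ is closed before $j$, and every ``)'' after position $j$ is opened after $j$. Thus reversing the bracket in position $j$, which is what $e_r$ does, leaves the matched pairs unchanged.
\end{proof}

\begin{lemma}\label{lem.raising}
Let $\tab$ be an $X$-tableau with word $(w_1,\dots,w_n)$. Then $\pr(\tab)$ is an $X$-tableau, and its word $(\hat w_1,\dots,\hat w_n)$ has the property that $(\hat w_1,\dots,\hat w_{n-1})$ arises from $(w_2,\dots,w_n)$ by raising operators.
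\end{lemma}

\begin{proof}
Consider words whose partial sums have the form
\begin{equation}\label{eq.hybrid}
	\kappa^1,\ \dots,\ \kappa^{j-1},\ \mu^j-v,\ \mu^{j+1}-v,\ \dots,\ \mu^n-v,
\end{equation}
where $2\leqslant j\leqslant n$, $v\in\Omega$, and $x=\mu^j-v$ satisfies $\dom(x)=\kappa^j$. The word $(w_2,\dots,w_n)$ is of this form with $j=2$ and $v=\omega$.

Suppose that $h_a(x)<0$ for some $a$. The dominant vectors $\kappa^{j-1}$ and $\mu^j$ each differ from $x$ by a letter, and $h_a(x)$ is a multiple of $\epsilon_a$. So~\eqref{eq.minuscule} forces
\[
	h_a(x)=-\epsilon_a\qquad\text{and}\qquad h_a(\kappa^{j-1})=h_a(\mu^j)=0.
\]
The terms of~\eqref{eq.hybrid} before $x$ are dominant, and those after $x$ have $h_a\geqslant-\epsilon_a$. Therefore $e_a$ reflects the letter $x-\kappa^{j-1}$. As $s_a$ fixes $\kappa^{j-1}$ and $\mu^j$, this replaces $x$ by $s_ax$ and $v$ by $s_av$, and the form~\eqref{eq.hybrid} is kept.

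After finitely many such moves $x$ is dominant, so that $x=\kappa^j$. If $j<n$, the next term is $\kappa^j+w_{j+1}$, and the same word has the form~\eqref{eq.hybrid} with $j+1$ in place of $j$. We end with the partial sums $\kappa^1,\dots,\kappa^n$. Since $\kappa^n=-v$, the last difference $\hat w_n=v$ is a letter as well.
\end{proof}

\begin{example}
For the fan of Example~\ref{ex.fan}, the proof of Lemma~\ref{lem.raising} gives
\begin{multline*}
	({+-},{-+},{+-},{-+},{--})\xrightarrow{e_2}({++},{-+},{+-},{-+},{--})\\
	\xrightarrow{e_1}({++},{+-},{+-},{-+},{--})\xrightarrow{e_2}({++},{+-},{++},{-+},{--}).
\end{multline*}
All four words have the chords $12$, $25$, $34$, $45$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.fan}]
Write $G=\G_X(\tab)$ and $\hat G=\G_X(\pr(\tab))$. Recall that entry $(i,j)$ depends only on the letters in positions $i,\dots,j$. Lemma~\ref{lem.raising} and Proposition~\ref{prop.invariance} therefore give
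\begin{equation}\label{eq.shift}
	\hat G_{i-1,j-1}=G_{i,j}\qquad(2\leqslant i,j\leqslant n).
\end{equation}
All rows and columns of both matrices have sum $|\omega|$, so the remaining entries correspond as well. Hence $\hat G=\rot G$.

Let $2\leqslant j\leqslant n$. By Lemma~\ref{lem.degree} and~\eqref{eq.shift}, we have $G_{1,j}=|w_j^-|-|\hat w_{j-1}^-|$. On the other hand, every negative entry of $\kappa^{j-1}+w_j$ equals $-1$, so
\[
	|\hat w_{j-1}|=|\kappa^j|-|\kappa^{j-1}|=|w_j|+2\phi_j(\tab).
\]
Since $|v|=|\omega|-2|v^-|$ for every letter $v$, it follows that $\phi_j(\tab)=G_{1,j}$. Applying this to $\pr^{i-1}(\tab)$ yields
\[
	\M_X(\tab)_{i,\,i+j-1}=(\rot^{i-1}G)_{1,j}=G_{i,\,i+j-1}.\qedhere
\]
\end{proof}

\subsection{Results for vacillating tableaux}

\begin{theorem}\label{thm.vac}
Every vacillating tableau $\vac$ satisfies
\[
	\G_V(\vac)=\M_{V\to O}(\vac)=\M_{V\to F}(\vac).
\]
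This common map is injective and intertwines promotion and rotation.
\end{theorem}

We need two lemmas. The first is~\cite[Lemma 4.14]{PPSS}, and the second is the standardization of~\cite{Roby,Krattenthaler}. Both have short proofs in terms of steps, which we include.

\begin{lemma}\label{lem.pairs}
Perform the flips $(2i-1,2i)$, for $1\leqslant i\leqslant n$, on the walk of $\iota_O(\vac)$ or of $\iota_F(\vac)$. The entries are $0$ for $\iota_O(\vac)$ and $r-1$ for $\iota_F(\vac)$. The resulting walk $\pi(\vac)$ is the same in both cases. It has the steps $-p^-,-q^-,+p^+,+q^+$ for each pair $(p,q)$.
\end{lemma}

\begin{proof}
For $\iota_O(\vac)$, the flip acts on $+p^+,-q^-$. One of these steps is zero, so they are simply exchanged.

For $\iota_F(\vac)$, the four steps are $-p^-,\,+(p^++z),\,-(q^-+z),\,+q^+$, and the flip acts on the middle two. Each of the $r-1$ rows $k\neq a$ changes from $(1,1)$ to $(0,0)$ and adds one to the carry. Row $a$ is copied. Indeed, it equals $(1,0)$ or $(0,1)$ unless $(p,q)=(-\e_r,\e_r)$, and in that case it equals $(0,0)$ and is processed first, with carry $0$.
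\end{proof}

Let $u,d\in\Z_{\geqslant0}^r$. A \emph{splitting} of $+u$ is a sequence of up steps $+\e_k$ with sum $u$ and weakly decreasing indices $k$. A \emph{splitting} of $-d$ is a sequence of down steps $-\e_k$ with sum $-d$ and weakly increasing indices. In both cases, zero steps may be inserted anywhere.

\begin{lemma}\label{lem.split}
Take a splitting of $+u$ followed by a splitting of $-d$, and move all down steps past all up steps by the flips of Definition~\ref{def.flip}. The result is a splitting of $-d'$ followed by a splitting of $+u'$, and the entries add up to $m$, where $u',d',m$ are as in~\eqref{eq.rsk}.
\end{lemma}

\begin{proof}
Each of these flips just exchanges its two steps, with entry $0$, unless the steps are $+\e_k,-\e_k$. In that case both indices are also lowered to $k-1$, where $\e_0=0$, and the entry is $1$ exactly when $k=1$.

Move the down steps one at a time. A step $-\e_k$ first passes the up steps of index less than $k$. If there is an up step of index $k$, it meets the last one and both are lowered. It then passes the remaining up steps, whose indices are at least $k$. The up steps stay in weakly decreasing order. The lowered up step is never lowered again, because all later down steps have index at least $k$. Consequently, the steps that get lowered are the last $c_k$ up steps and the first $c_k$ down steps of index $k$, for each $k$. This preserves both orders and gives~\eqref{eq.rsk}.
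\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.vac}]
The walk $\pi(\vac)$ of Lemma~\ref{lem.pairs} splits each step of the walk in Construction~\ref{con.GV} into two. Apply Lemma~\ref{lem.split} to the RSK flips in turn. It shows that, for $i<j$, the entry $\G_V(\vac)_{i,j}$ is the sum of the entries of the four flips $(i',j')$ with $i'\in\{2i-1,2i\}$ and $j'\in\{2j-1,2j\}$. With Theorem~\ref{thm.fan}, we obtain for both $X=O$ and $X=F$ that
\[
	\G_V(\vac)=\bs(\G_X(\iota_X(\vac)))=\bs(\M_X(\iota_X(\vac)))=\M_{V\to X}(\vac).
\]
By~\eqref{eq.prvac} and Theorem~\ref{thm.fan},
\[
	\G_V(\pr(\vac))=\bs(\rot^2\G_F(\iota_F(\vac)))=\rot\G_V(\vac).
\]
Finally, the last walk in Construction~\ref{con.GV} is split by the last walk for $\iota_O(\vac)$, which is zero by the proof of Lemma~\ref{lem.degree}. Undoing the RSK flips therefore recovers $\vac$ from $\G_V(\vac)$.
\end{proof}

\begin{remark}
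Two facts that are inputs in~\cite{PPSS} are consequences here. First, $\pr^n$ is the identity on tableaux of length $n$, because $\rot^n$ is. Second, $\iota_O\circ\pr=\pr^2\circ\iota_O$, which is obtained there by virtualization. Indeed, by Lemma~\ref{lem.pairs} the difference $\G_F(\iota_F(\vac))-\G_O(\iota_O(\vac))$ is independent of $\vac$ and invariant under $\rot^2$. So~\eqref{eq.prvac} and Theorem~\ref{thm.fan} show that $\iota_O(\pr(\vac))$ and $\pr^2(\iota_O(\vac))$ have the same image under the injective map $\G_O$.
\end{remark}

\end{document}
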